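\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
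\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Pairs of triple lines on a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gounelas and Kouvidakis that the triple lines on a general cubic fourfold form
an irreducible singular surface $V$ of general type and of class $21\rc_2(\cU_F)$, on which the lines of second type form
an irreducible nodal curve. One dimension count for pairs of triple lines shows both that $V$ is irreducible and that
its branches cross transversely. The double point formula then gives the 3780 singular points, which we match directly
with the singular curves of primitive class in the variety of lines. All computations are done by hand.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

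Consider a smooth cubic fourfold $X\subset\PP^5_\CC$ and the variety $F\subset\G(2,6)$ of the lines it contains, with
tautological subbundle $\cU_F$ and Pl\"ucker class $H_F$. Exactly one plane $\Pi$ is tangent to $X$ along a general line
$\ell$, and writing $X\cap\Pi=2\ell+\ell'$ defines Voisin's rational self-map $\ell\mapsto\ell'$ of $F$ \cite{voisin}.
Two loci are attached to this construction. The first is the locus $S\subset F$ of lines of \textit{second type}, whose
tangent planes move in a pencil. The second is the locus $V\subset F$ of \textit{triple lines}, which satisfy
$X\cap\Pi=3\ell$ for some plane $\Pi$.

The purpose of this note is to give a short proof of the main theorem of Gounelas and Kouvidakis
\cite[Theorem A]{gk}.

\begin{thmA}
Let $X\subset\PP^5$ be a general cubic fourfold. Then $V$ is an irreducible projective surface, which is singular and of
general type, and $C=S\cap V$ is an irreducible curve with only nodes as singularities. Moreover
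\begin{align*}
[V]&=21\rc_2(\cU_F)\in\CH^2(F),\\
[C]&=\frac{35}{2}H_F^3\in\HH_2(F,\ZZ).
\end{align*}
\end{thmA}

The argument also gives their count \cite[Theorem B]{gk}, together with the analytic type of the singularities of $V$.
We call a point of a surface in $F$ a \textit{transverse double point} if the surface consists there of two smooth
branches with complementary tangent planes.

\begin{thmB}
Let $X\subset\PP^5$ be a general cubic fourfold.
\begin{enumerate}
\item The singular locus of $V$ consists of $3780$ transverse double points.
\item These points are exactly the nodes of $C$.
\item There are $3780$ singular integral curves of Pl\"ucker degree $3$ in $F$, each rational with one node. For very
general $X$, they are the singular curves of primitive class $\beta\in\HH_2(F,\ZZ)$.
\end{enumerate}
\end{thmB}

In \cite{gk}, the non-emptiness of $V$ comes from a divisor class on $\overline{\mathcal M}_4$, and its irreducibility
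from a ramification argument ending in a Gr\"obner basis computation. The classes are found on the blowup of $F$ along
$S$, using results of Amerik \cite{amerik}. That $C$ is nodal is deduced from explicit equations for the normalisation of
a resultant hypersurface, and $3780$ appears as a difference of arithmetic genera. The statement on curves relies on
\cite{osy,no}.

Some of these steps have since been revisited. Following a suggestion of Kuznetsov, \cite[\S5]{gkinv} describes the
normalisation $\tV$ of $V$ as a zero locus in a flag variety, and recomputes $K_{\tV}$ and the cohomology class of $V$
with Macaulay2. Bai \cite[\S3.3.2]{bai} cuts out the same locus in stages and also recovers $[V]$. Mboro \cite{mboro}
shows that $\tV$ has an \'etale triple cover by the surface of planes in a cyclic cubic fivefold, which reduces
irreducibility to a connectedness theorem of Collino \cite{collino}.

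In Section \ref{sec:flags} we take over Kuznetsov's description and the stages used by Bai. We also use a $3$-torsion
line bundle on $\tV$, which is the algebraic form of Mboro's cover and keeps the Chern class computations short.

The main simplification is in Section \ref{sec:pairs}, where we count the conditions that \textit{two} flags impose on a
cubic. The result is a table with five rows. It shows that the fibre square of the universal family of surfaces $\tV$ is
irreducible, and hence that $\tV$ is. (Passing to the fibre square is a standard device, familiar from Bertini's
irreducibility theorem, cf.\ \cite{jouanolou}.) The last row of the same table shows that the branches of $V$ are
transverse. The number $3780$ is then given by the double point formula, and in Section \ref{sec:curve} the nodes of $C$
need no local analysis. We use no global information about $S$ or about the Voisin map.

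Finally, Section \ref{sec:cubics} matches the double points of $V$ with singular curves. It uses the relation between
plane cubics in $F$ and cones in $X$ from \cite[\S1.3]{no}, where the idea is credited to Voisin.

\section{Background and Notation}\label{sec:background}

Projective bundles parametrise one-dimensional subspaces, and the loci $S,V,C$ carry their reduced structure. Let $M$ be
the $56$-dimensional space of cubic forms on $\CC^6$, and write $X=\VV(f)$ with $f\in M$. Let $\cU,\cQ$ be the
tautological sub and quotient bundles on $\G(2,6)$, and put
\[
H=\rc_1(\cU^\vee),\qquad \sigma=\rc_2(\cU^\vee)=\rc_2(\cU).
\]
We keep the same symbols for their pullbacks.

For smooth $X$, the zero scheme $F$ of the section of $\Sym^3\cU^\vee$ given by $f$ is a smooth fourfold, deformation
equivalent to the Hilbert square of a K3 surface \cite{bd}. In particular $K_F=0$, and the integral homology of $F$ is
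torsion-free \cite{totaro}. For very general $X$, the curve classes in $\HH_2(F,\ZZ)$ are multiples of a class $\beta$
with $H\beta=3$ (\cite{bd}, see \cite[\S1.3]{no}). We need this only for the last sentence of Theorem B.

On $\G(2,6)$ we have $[F]=\rc_4(\Sym^3\cU^\vee)=9\sigma(2H^2+\sigma)$. Since $\sigma^k$ is the class of $\G(2,6-k)$, we
also have $H^4\sigma^2=2$ and $H^2\sigma^3=\sigma^4=1$. Therefore
\begin{equation}\label{eq:numbers}
H^2\sigma=45,\qquad \sigma^2=27\qquad\text{on }F.
\end{equation}

Given a line $\ell\subset X$, choose coordinates with $\ell=\VV(x_2,x_3,x_4,x_5)$ and expand
\begin{equation}\label{eq:expansion}
f=x_0^2A_0+x_0x_1A_1+x_1^2A_2+x_0B_0+x_1B_1+D,
\end{equation}
where $A_i,B_i,D$ are forms in $x_2,\ldots,x_5$ of degrees $1,2,3$. The $A_i$ are the components at $\ell$ of the
morphism of bundles on $F$
\[
\gamma:\cQ\longrightarrow\Sym^2\cU^\vee,\qquad w\longmapsto(\partial_wf)|_\ell .
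\]
The rank of $\gamma$ is at least $2$ everywhere, as otherwise the partial derivatives of $f$ would have a common zero on
$\ell$. The planes containing $\ell$ form the space $\PP(\cQ_\ell)=\PP^3$ with coordinates $x_2,\ldots,x_5$, and those
tangent to $X$ along $\ell$ are given by $A_0=A_1=A_2=0$. So $\ell$ is of first type if the rank is $3$, and of second
type if it is $2$ (cf.\ \cite[\S6]{cg}). In the latter case the tangent planes sweep out a $3$-space
$\Lambda_\ell\subset\PP^5$.

Our dimension counts take the following standard form.

\begin{lemma}\label{lem:count}
Let $T$ be a variety and $J\subset T\times M$ a closed subscheme whose fibres over $T$ are linear subspaces of
codimension at least $r$. For general $f\in M$, the fibre $J_f\subset T$ has dimension at most $\dim T-r$. If $T$ is
smooth and $J$ is a vector subbundle of corank $r$, then $J_f$ is empty or smooth of pure dimension $\dim T-r$.
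\end{lemma}
\begin{proof}
We have $\dim J\leq\dim T-r+\dim M$, which gives the first claim. In the second case equality holds and $J$ is smooth, so
generic smoothness applies to $J\to M$.
\end{proof}

For example, containing a given plane imposes $10$ conditions and $\dim\G(3,6)=9$, so a general cubic contains no plane.
From now on $X$ is general.

We will also use the double point formula, in the following special case.

\begin{theorem}[{\cite[Theorem 9.3]{fulton}}]\label{thm:doublepoint}
Let $\nu:Y\to F$ be an unramified morphism from a smooth projective surface, with normal bundle $N=\nu^*T_F/T_Y$. If
$\nu$ is an embedding away from $\delta$ transverse double points of its image, then
\[
2\delta=(\nu_*[Y])^2-\deg\rc_2(N).
\]
\end{theorem}

\section{Triple Lines and the Flag Variety}\label{sec:flags}

Let $\Fl=\PP(\cQ)$ be the $11$-dimensional variety of flags $\ell\subset\Pi$ consisting of a line and a plane, with
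tautological bundles $\cU\subset\cU_3$. The linear forms on $\Pi$ that vanish on $\ell$ make up the line bundle
\[
L=(\cU_3/\cU)^\vee=\OO_{\PP(\cQ)}(1)\subset\cU_3^\vee,
\]
and we put $h=\rc_1(L)$. Restriction to $\Pi$ gives a surjection from $M\otimes\OO_{\Fl}$ onto the rank $9$ bundle
\[
E=\Sym^3\cU_3^\vee/L^3 .
\]
Denote its kernel by $\cV\subset\Fl\times M$, and let $\tV=\cV_f$ be the zero scheme of the section of $E$ given by $f$.
By Lemma \ref{lem:count}, $\tV$ is empty or smooth of pure dimension $2$.

Since $X$ contains no plane, the points of $\tV$ are the flags with $X\cap\Pi=3\ell$. Thus $V$ is the image of the
projection
\[
\nu:\tV\longrightarrow F,
\]
and in particular it is projective. For the same reason, $f|_\Pi$ is a nowhere vanishing section of $L^3$ on $\tV$, so
\begin{equation}\label{eq:torsion}
3h=0\quad\text{in }\Pic(\tV).
\end{equation}

\begin{proposition}\label{prop:classes}
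In the Chow ring of $F$ we have
\[
\nu_*[\tV]=21\sigma,\qquad \nu_*\bigl(h\cdot[\tV]\bigr)=24H\sigma-10H^3 .
\]
In particular, $\tV$ is not empty.
\end{proposition}
\begin{proof}
Filter $E$ by the order of vanishing along $\ell$. The first quotient is $\Sym^3\cU^\vee$, and the image of our section
in it cuts out the smooth sevenfold $P=\PP(\cQ|_F)$. On $P$ the section therefore takes values in the kernel $E'$ of
$E\to\Sym^3\cU^\vee$, which has rank $5$ and sits in a sequence
\begin{equation}\label{eq:E'}
0\longrightarrow\cU^\vee\otimes L^2\longrightarrow E'\longrightarrow\Sym^2\cU^\vee\otimes L\longrightarrow0 .
\end{equation}
Its zero scheme $\tV$ has the expected codimension, so on $P$
\begin{align*}
[\tV]=\rc_5(E')&=(4h^2+2Hh+\sigma)(h+H)(h^2+2Hh+4\sigma)\\
&=4h^5+14Hh^4+(14H^2+17\sigma)h^3+(4H^3+27H\sigma)h^2+\cdots,
\end{align*}
where the omitted terms have degree at most $1$ in $h$. The Segre class of $\cQ$ is $\rc(\cU)=1-H+\sigma$. Hence
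$h^3,h^4,h^5$ push forward to $1,-H,\sigma$ on $F$, and all other powers of $h$ push forward to zero. This gives
\begin{align*}
\nu_*[\tV]&=4\sigma-14H^2+(14H^2+17\sigma),\\
\nu_*\bigl(h\cdot[\tV]\bigr)&=14H\sigma-H(14H^2+17\sigma)+(4H^3+27H\sigma),
\end{align*}
as claimed. The class $21\sigma$ is non-zero by \eqref{eq:numbers}.
\end{proof}

\begin{lemma}\label{lem:fibres}
Every fibre of $\nu$ is reduced and has at most two points, so $\nu$ is finite and unramified. A line with two preimages
is of second type.
\end{lemma}
\begin{proof}
In the notation of \eqref{eq:expansion}, the fibre over $\ell$ is the subscheme $\VV(A_0,A_1,A_2,B_0,B_1)$ of $\PP^3$.
If $\ell$ is of first type, the $A_i$ alone cut out one reduced point.

If $\ell$ is of second type, we may assume that $\Lambda_\ell=\VV(x_4,x_5)$. Then
\begin{equation}\label{eq:surface}
f|_{\Lambda_\ell}=x_0b_0+x_1b_1+d,\qquad \nu^{-1}(\ell)=\VV(b_0,b_1)\subset\PP^1,
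\end{equation}
where $b_0,b_1,d$ are forms in $x_2,x_3$ of degrees $2,2,3$. These three forms have no common zero, as it would give a
plane in $X$. In particular $b_0,b_1$ are not both zero, and the fibre has length at most $2$. The length is $2$ exactly
when $b_0,b_1$ are linearly dependent. In that case a linear change of $x_0,x_1$ gives
\begin{equation}\label{eq:cone}
f|_{\Lambda_\ell}=x_1b(x_2,x_3)+d(x_2,x_3),\qquad\nu^{-1}(\ell)=\VV(b).
\end{equation}

It remains to exclude that $b$ is a square, say $b=x_3^2$. Consider the plane $\Pi=\VV(x_3)$ in $\Lambda=\Lambda_\ell$.
Then $f|_\Lambda$ lies in the degree $3$ part of the ideal $I_\Pi^2+I_\ell^3$, which is spanned by $x_0x_3^2$,
$x_1x_3^2$ and the four cubic monomials in $x_2,x_3$. This imposes $20-6=14$ conditions on $f$, whereas the flags
$\ell\subset\Pi\subset\Lambda$ form a variety of dimension $8+3+2=13$. By Lemma \ref{lem:count}, it does not happen for
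general $f$.
\end{proof}

\section{Pairs of Flags and the Surface $V$}\label{sec:pairs}

Both the irreducibility of $V$ and the nature of its singularities come from the next lemma.

\begin{lemma}\label{lem:pairs}
The following hold for a general cubic.
\begin{enumerate}
\item The pairs $\bigl((\ell,\Pi),(\ell',\Pi')\bigr)$ with $\Pi\cap\Pi'=\emptyset$ are dense in $\tV\times\tV$.
\item The complement of the diagonal in $\tV\times_F\tV$ is finite and reduced.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\tV$ the plane determines the line, so the pairs with $\Pi=\Pi'$ form the diagonal, which has dimension $2$.

Now fix any two flags in $\Fl$ with $\Pi\neq\Pi'$, and let $r$ be the number of conditions on $f$ for both to lie in
$\tV$. Put $Z=\Pi\cap\Pi'$ and $z=\dim\HH^0(Z,\OO(3))$, so that $z=0,1,4$ when $Z$ is empty, a point or a line. In
coordinates for which $\Pi$ and $\Pi'$ are coordinate planes, one sees that $M$ maps onto the space of pairs of cubic
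forms on $\Pi$ and $\Pi'$ that agree on $Z$. This space has dimension $20-z$.

We require the image of $f$ to have the form $(ay^3,a'y'^3)$, where $y,y'$ are equations of $\ell\subset\Pi$ and
$\ell'\subset\Pi'$, and $a,a'\in\CC$. If $Z\subset\ell\cap\ell'$, all such pairs agree on $Z$, and so $r=18-z$.
Otherwise agreement on $Z$ is a non-trivial condition on $(a,a')$, and so $r\geq19-z$.

The pairs of planes meeting in a point form a variety of dimension $5+6+6=17$, and those meeting in a line one of
dimension $8+3+3=14$. Adding the choices of $\ell$ and $\ell'$, we obtain the following strata $T\subset\Fl\times\Fl$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
\text{position of the two flags} & \dim T & r & \dim T-r\\ \hline
Z=\emptyset & 22 & 18 & 4\\
Z\text{ a point},\ Z\not\subset\ell\cap\ell' & 21 & \geq18 & \leq3\\
Z\text{ a point},\ Z\subset\ell\cap\ell' & 19 & 17 & 2\\
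Z\text{ a line},\ Z\not\subset\ell\cap\ell' & 18 & \geq15 & \leq3\\
Z=\ell=\ell' & 14 & 14 & 0
\end{array}
\]
By Lemma \ref{lem:count}, every stratum but the first meets $\tV\times\tV$ in dimension at most $3$. As $\tV\times\tV$
has pure dimension $4$, this proves (1).

The last stratum $T$ is the complement of the diagonal in $\Fl\times_{\G(2,6)}\Fl$, so it is smooth. On it the map
$M\otimes\OO_T\to\mathrm{pr}_1^*E\oplus\mathrm{pr}_2^*E$ has constant rank $14$. Its kernel $J$ is therefore a subbundle
of corank $14$, and $J_f$ is the scheme in (2). The second part of Lemma \ref{lem:count} now proves (2).
\end{proof}

\begin{theorem}\label{thm:irreducible}
The smooth surface $\tV$ is connected. Hence $\tV$ and $V$ are irreducible.
\end{theorem}
\begin{proof}
Let $M^\circ\subset M$ be a dense open subset over which the projective morphism $\cV\to M$ is smooth and surjective, and
over which Lemma \ref{lem:pairs}(1) holds. Write $\cV^\circ$ for its preimage. In
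$\cV^\circ\times_{M^\circ}\cV^\circ$, the pairs with disjoint planes are dense in every fibre, hence dense. They form an
open subset of a vector bundle over the first stratum of the table, which is open in $\Fl\times\Fl$. Thus
$\cV^\circ\times_{M^\circ}\cV^\circ$ is irreducible.

Let $\cV^\circ\to M'\to M^\circ$ be the Stein factorisation, in which $M'\to M^\circ$ is finite \'etale. Then
$M'\times_{M^\circ}M'$ is irreducible, being the image of $\cV^\circ\times_{M^\circ}\cV^\circ$. Its diagonal is open and
closed, and so is the whole space. Therefore $M'=M^\circ$, which means that the fibres $\tV$ are connected.
\end{proof}

\begin{corollary}\label{cor:transverse}
The morphism $\nu:\tV\to V$ is the normalisation, and $[V]=21\sigma$. The singular points of $V$ are the finitely many
lines with two preimages, and each is a transverse double point.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:pairs}(2), only finitely many lines have two preimages. Away from them $\nu$ is a closed embedding, by
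Lemma \ref{lem:fibres}. So $\nu$ is finite and birational onto $V$, and Proposition \ref{prop:classes} gives $[V]$.

Suppose that $t\neq t'$ lie over the same line $\ell$. The tangent space of $\tV\times_F\tV$ at $(t,t')$ is
\[
\{(v,v')\in T_t\tV\oplus T_{t'}\tV : d\nu(v)=d\nu(v')\},
\]
and it vanishes by Lemma \ref{lem:pairs}(2). The two smooth branches of $V$ at $\ell$ thus have complementary tangent
planes in $T_\ell F$.
\end{proof}

\begin{proposition}\label{prop:3780}
The canonical class $K_{\tV}=3H$ is ample, and $V$ has exactly $3780$ singular points.
\end{proposition}
\begin{proof}
The normal bundle of $\tV$ in $P$ is $E'$, and the relative tangent bundle of $P\to F$ is $(\cQ\otimes L)/\OO$. By
\eqref{eq:E'}, the class of $N=\nu^*T_F/T_{\tV}$ in the Grothendieck group of $\tV$ is therefore
\[
[N]=[\Sym^2\cU^\vee\otimes L]+[\cU^\vee\otimes L^2]-[\cQ\otimes L]+[\OO].
\]
Using $K_F=0$ and \eqref{eq:torsion}, we find
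\[
K_{\tV}=\rc_1(N)=(3H+3h)+(H+4h)-(H+4h)=3H,
\]
which is ample because $\nu$ is finite. With rational coefficients we may put $h=0$, so that on the surface $\tV$
\begin{align*}
\rc(N)&=\rc(\Sym^2\cU^\vee)\,\rc(\cU^\vee)\,\rc(\cU)\\
&=(1+3H+2H^2+4\sigma)(1-H^2+2\sigma)=1+3H+(H^2+6\sigma).
\end{align*}
Let $\delta$ be the number of singular points of $V$. Theorem \ref{thm:doublepoint}, Corollary \ref{cor:transverse} and
\eqref{eq:numbers} give
\[
2\delta=(21\sigma)^2-21\sigma(H^2+6\sigma)=21(15\cdot27-45)=7560.\qedhere
\]
\end{proof}

\section{Geometry of the Curve $C$}\label{sec:curve}

For a flag in $\tV$, the plane $\Pi$ is tangent to $X$ along $\ell$. So $\gamma$ induces a morphism of rank $3$ bundles
on $\tV$
\[
\bar\gamma:\CC^6/\cU_3\longrightarrow\Sym^2\cU^\vee .
\]
Let $\tC\subset\tV$ be the zero scheme of $\det\bar\gamma$. Its support is $\nu^{-1}(S)$, so that $C=\nu(\tC)$.

\begin{proposition}\label{prop:curve}
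The scheme $\tC$ is a smooth irreducible curve of class $2H-h$ on $\tV$.
\end{proposition}
\begin{proof}
Letting $f$ vary, $f\mapsto\bar\gamma$ defines a morphism of vector bundles on $\Fl$
\[
\cV\longrightarrow\Hom(\CC^6/\cU_3,\Sym^2\cU^\vee).
\]
It is surjective. Indeed, over the flag $\VV(x_2,x_3,x_4,x_5)\subset\VV(x_3,x_4,x_5)$, a triple of quadrics
$q_3,q_4,q_5$ in $x_0,x_1$ is the image of $x_3q_3+x_4q_4+x_5q_5$. The map on total spaces is therefore smooth.

The determinant hypersurface in the space of $3\times3$ matrices is smooth at the matrices of rank $2$, and lower ranks
do not occur for smooth cubics. So, over the open set of smooth cubics, $\det\bar\gamma$ cuts out a smooth divisor in
$\cV$. By generic smoothness, $\tC$ is empty or smooth of pure dimension $1$. Its class is
\[
\rc_1(\Sym^2\cU^\vee)-\rc_1(\CC^6/\cU_3)=3H-(H+h)=2H-h .
\]
This class is ample on the irreducible surface $\tV$, since $H$ is ample and $h$ is torsion. Hence $\tC$ is non-empty and
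connected \cite[Corollary III.7.9]{hartshorne}.
\end{proof}

\begin{proof}[Proof of Theorem A and of Theorem B(1), (2)]
The statements about $V$ are Theorem \ref{thm:irreducible}, Corollary \ref{cor:transverse} and Proposition
\ref{prop:3780}.

By Proposition \ref{prop:curve}, the curve $C=\nu(\tC)$ is irreducible. It is smooth away from the double points of $V$,
since $\nu$ is an embedding there. A double point of $V$ is a line of second type by Lemma \ref{lem:fibres}, so both of
its preimages lie on $\tC$. At such a point $C$ has two smooth branches, one in each branch of $V$. Their tangent lines
lie in complementary planes and hence are distinct, so the point is a node of $C$.

Finally, $\tC\to C$ is birational, so Proposition \ref{prop:classes} gives
\[
[C]=\nu_*\bigl((2H-h)\cdot[\tV]\bigr)=18H\sigma+10H^3\in\CH^3(F).
\]
The same proposition and \eqref{eq:torsion} show that $24H\sigma-10H^3$ is a torsion class. It thus vanishes in the
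torsion-free group $\HH_2(F,\ZZ)$, where we obtain $[C]=\frac{15}{2}H^3+10H^3=\frac{35}{2}H^3$.
\end{proof}

\section{Singular Curves of Primitive Class}\label{sec:cubics}

The remaining statement is read off from Equation \eqref{eq:cone}.

\begin{proposition}\label{prop:cubics}
Every singular integral curve $\Gamma\subset F$ with $H\cdot\Gamma=3$ is a plane cubic with one node. Sending $\Gamma$ to
its node gives a bijection between these curves and the double points of $V$.
\end{proposition}
\begin{proof}
Let $\ell$ be a double point of $V$. Then \eqref{eq:cone} holds, where $b$ has two distinct zeros and is coprime to $d$.
So $X\cap\Lambda_\ell$ is a cone over the integral nodal cubic $x_1b+d=0$. The rulings of this cone form a plane cubic
$\Gamma_\ell\subset F$, whose node is $\ell$.

Conversely, let $\Gamma$ be as in the statement. An integral curve of degree $3$ that spans a $\PP^3$ is smooth, so
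$\Gamma$ spans a plane in the Pl\"ucker space. This plane lies in $\G(2,6)$, because the Grassmannian is cut out by
quadrics. A plane in $\G(2,6)$ parametrises either the lines in a plane $\Pi$, or the lines through a point $p$ in a
$3$-space $\Lambda$. The first case would force $\Pi\subset X$, so the second holds. As $\Lambda\not\subset X$, the
cubic surface $X\cap\Lambda$ is the cone over $\Gamma$ with vertex $p$.

Let $\ell$ be the singular point of $\Gamma$. Choose coordinates with $p=[1:0:\cdots:0]$, $\ell=\VV(x_2,\ldots,x_5)$ and
$\Lambda=\VV(x_4,x_5)$. Then $f|_\Lambda=x_1b(x_2,x_3)+d(x_2,x_3)$, where $b$ defines the tangent cone of $\Gamma$ at
$\ell$. Hence $\ell$ is of second type, $\Lambda=\Lambda_\ell$, and $\nu^{-1}(\ell)=\VV(b)$ by \eqref{eq:surface}. This
fibre is reduced by Lemma \ref{lem:fibres}. So $\ell$ is a double point of $V$, and $\Gamma=\Gamma_\ell$.
\end{proof}

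\begin{proof}[Proof of Theorem B(3)]
The count follows from Propositions \ref{prop:3780} and \ref{prop:cubics}. If $X$ is very general, the class of every
curve in $F$ is a positive multiple of $\beta$, and $H\beta=3$. The curves of class $\beta$ are then exactly the integral
curves of degree $3$.
\end{proof}

\end{document}
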